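# Encircling an Exceptional Point Adiabatically

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvectors of a dissipative two-state system are interchanged when an exceptional point (EP) is encircled, and they return only after four turns. For states that evolve in time this scheme generally fails, however slowly the loop is traversed. We prove that it can be restored on every real-analytic loop by choosing the speed profile alone. The profile is explicit and independent of the total duration. It works for both states and both orientations, without closing the gap or adding a control field. The result follows from a sharp adiabatic theorem: along an analytic path with distinct eigenvalues and non-constant eigenvectors, some speed profile transports both states if and only if the difference of the two widths changes sign or vanishes identically. For all but finitely many starting points on the loop, the transition amplitudes decay faster than any power of the duration. We also give two examples in closed form, one with exactly real eigenvectors.

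## I. Introduction

Geometric phases [1] take a special form in dissipative systems. At an exceptional point (EP) two eigenvalues and their eigenvectors coalesce, and a loop around it interchanges the eigenvectors and reverses the sign of one of them [2,3]. Dembowski *et al.* [4] derived the resulting four-turn scheme for complex symmetric two-state Hamiltonians. They found a loop on which the eigenvectors are approximately real, and confirmed the scheme with stationary modes of a microwave cavity. Assuming the adiabatic approximation, they also obtained it for solutions of the time-dependent Schrödinger equation. The geometric phase was later calculated for more levels and for non-symmetric Hamiltonians [5].

The adiabatic assumption has proved to be the difficult point. The non-Hermitian adiabatic theorem covers only the least damped state [6]. Uzdin, Mailybaev and Moiseyev [7] and Berry and Uzdin [8] showed that slow encircling does not in general interchange both states. The asymmetric conversion that occurs instead has been analyzed in detail [9,10] and observed [11].

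Two main remedies are known. Arkhipov *et al.* [12] chose special loops with a real spectrum, and these have been realized experimentally [13]. Real eigenvalues cannot be interchanged without meeting, so such loops pass through a degeneracy. Chavva, Ribeiro and Osmancevic [14,15] used shortcuts to adiabaticity, which modify the loop by control fields that depend on its duration. For an unmodified circle with a symmetric starting point, Ref. [14] finds the exchange only at special durations. Non-uniform speeds have been used to accelerate and steer mode conversion [16]. To our knowledge it has remained open whether a given loop with an open gap can exhibit the full scheme of Ref. [4] in the limit of slow driving.

In the present work we show that every real-analytic loop can, provided that time is suitably distributed along it. More generally, we determine exactly which analytic paths, open or closed, admit such a distribution. The main step is a formula for the speed that makes the dynamical phase real on a contour in the complex time plane. Deforming the time contour is a classical method [17,18], and has also been applied to non-Hermitian systems [19]. There the motion is given and one looks for a contour. Here we prescribe the contour and solve for the motion.

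In Sect. II we state the adiabatic theorem and deduce the transformation schemes from it. Section III contains its proof. Two explicit loops and the limitations relevant to experiments are discussed in Sect. IV, and Sect. V concludes the paper.

## II. Analytic Treatment of Encircling an EP in Time

In this section we give the criterion for the transport of both states along a path. We then show that a loop around an EP satisfies it for every starting point, with at most one exception.

Let $H(x)$, $0\le x\le1$, be a complex $2\times2$ matrix that is real-analytic on the closed interval. Its eigenvalues $\mathcal E(x)\pm\Delta(x)$ are assumed distinct and are labeled continuously. The term $\mathcal E$ multiplies all states by a common factor, which we remove by setting $\mathcal E=0$. The difference of the two widths is proportional to $\operatorname{Im}\Delta$.

With the right eigenvectors $|r_1\rangle,|r_2\rangle$ as the columns of $Q$, we write

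$$
H=\Delta\,Q\sigma_zQ^{-1},\qquad A=Q^{-1}\frac{dQ}{dx}. \tag{1}
$$

We scale the columns so that the diagonal of $A$ vanishes. The geometric phases are then contained in $Q$. For complex symmetric $H$ this is the normalization of Ref. [4]:

$$
Q=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad A=\frac{d\theta}{dx}\,J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}. \tag{2}
$$

Symmetry of $H$ is not assumed unless stated. Let $\beta(x)$ be a continuous argument of $\Delta(x)$. We fix a complex neighborhood $\mathcal N$ of $[0,1]$ to which $\Delta$, $\beta$ and $A$ extend as bounded holomorphic functions.

A *schedule* is an absolutely continuous increasing bijection $\xi$ of $[0,1]$, independent of the duration $T$. It is *flat* if it is smooth and all its derivatives vanish at both ends. With $s=t/T$, the Schrödinger equation is $i\,\partial_s\psi=TH(\xi(s))\psi$. Putting $x=\xi(s)$ and $\psi=Q(x)c$ gives

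$$
dc=-\left(iT\sigma_z\,d\varphi+A\,dx\right)c,\qquad \varphi(s)=\int_0^s\Delta(\xi(s'))\,ds'. \tag{3}
$$

Let $V(s_2,s_1)$ be the propagator of Eq. (3) from $s_1$ to $s_2$. It has determinant one. We abbreviate $V=V(1,0)$, so that the propagator of $\psi$ is $U=Q(1)VQ(0)^{-1}$.

We say that state $j$ is *transported* if the direction of $U|r_j(0)\rangle$ tends to that of $|r_j(1)\rangle$ as $T\to+\infty$. The symbol $O(T^{-\infty})$ denotes a quantity that is $O(|T|^{-n})$ for every $n$.

**Theorem.** *Suppose that neither eigenvector has a constant direction along the path.*

*(i) A schedule that transports both states exists if and only if $\operatorname{Im}\Delta$ takes both signs on $[0,1]$ or vanishes identically.*

*(ii) In that case the schedule can be chosen so that $\Phi=\varphi(1)$ is real and*

$$
V=\begin{pmatrix}e^{-iT\Phi}&0\\0&e^{iT\Phi}\end{pmatrix}+o(1),\qquad T\to\pm\infty. \tag{4}
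$$

*(iii) If in addition $\operatorname{Im}\Delta\neq0$ at both ends, the schedule can be chosen flat, with an error in (4) that is $O(T^{-1})$ on the diagonal and $O(T^{-\infty})$ off the diagonal.*

Now let $H(x)$ be real-analytic with period one, and let the loop interchange the eigenvalues,

$$
\Delta(x+1)=-\Delta(x), \tag{5}
$$

as it does when it encircles one EP. The eigenvector directions are interchanged as well, so neither is constant. Since $\Delta$ has no zero, Eq. (5) shows that it cannot be real everywhere. Hence $\operatorname{Im}\Delta$ has finitely many zeros per period. For any other starting point, $\operatorname{Im}\Delta$ has opposite nonzero values at the two ends, and all three parts of the theorem apply.

Suppose that the criterion fails for a starting point $x_0$. By Eq. (5), the sign of $\operatorname{Im}\Delta$ then changes exactly at the points $x_0+\mathbb Z$. Every other starting point therefore satisfies the criterion, so there is at most one exception on the loop. The exception does occur, for instance at the point where $\Delta$ is real if $\beta$ increases strictly by $\pi$ per turn.

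To obtain the transformation schemes, we place an admissible starting point at $x=0$. The matrix $Q(0)^{-1}Q(1)$ is off-diagonal, and its determinant is one because $\operatorname{tr}A=0$. Multiplying $|r_2\rangle$ by a constant makes this matrix equal to $J$. In the symmetric case the constant is $\pm1$. In the basis $|j\rangle=|r_j(0)\rangle$ we then have $U=JV$, and Eq. (4) yields

$$
|1\rangle\to e^{-iT\Phi}|2\rangle,\qquad |2\rangle\to-e^{iT\Phi}|1\rangle. \tag{6}
$$

The same motion run backwards has the propagator $U(-T)^{-1}$, so the opposite orientation yields

$$
|1\rangle\to-e^{iT\Phi}|2\rangle,\qquad |2\rangle\to e^{-iT\Phi}|1\rangle. \tag{7}
$$

These are the schemes (13) and (14) of Ref. [4], now as limits of solutions of the Schrödinger equation. The dynamical factors have modulus one, so arbitrary superpositions are transported too.

After two turns the dynamical factors cancel. Indeed, $\det U=1$ gives $U^2=-1+(\operatorname{tr}U)\,U$, where $\operatorname{tr}U=V_{12}-V_{21}$. For every starting point with unequal widths, part (iii) therefore implies

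$$
U^2=-1+O(T^{-\infty}),\qquad U^4=1+O(T^{-\infty}). \tag{8}
$$

Thus every initial state acquires the phase $\pi$ after two turns and is restored after four. For the remaining admissible starting points, Eq. (8) holds with errors $o(1)$.

## III. Transport of the Eigenvectors

In this section we prove the theorem. The first subsection contains two adiabatic estimates. In the second we construct the schedule, and in the third we show that it transports both states. The last subsection shows that no schedule does so when the criterion fails.

### A. Two adiabatic estimates

The following estimates are versions of known results [6,20]. We derive them because we need merely integrable couplings and complex $T$. On a compact interval, consider

$$
c'=Gc,\qquad G=-iT\Delta\sigma_z-a, \tag{9}
$$

where $\Delta$ is continuous and nowhere zero, and $a$ is off-diagonal and integrable. Let $V$ be the propagator across the interval, and let $D=\exp(-iT\sigma_z\int\Delta)$ be its value for $a=0$.

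**First estimate.** *If $T\to\infty$ along a complex ray on which $\operatorname{Im}(T\Delta)$ does not take both signs, then*

$$
\|V-D\|=o(\|D\|),\qquad \|V^{-1}-D^{-1}\|=o(\|D\|). \tag{10}
$$

By symmetry we may assume $\operatorname{Im}(T\Delta)\ge0$. After the solutions are multiplied by $\exp(iT\int\Delta)$, the uncoupled forward propagator has norm one on every subinterval. The Dyson series then shows that $V/\|D\|$ is bounded and Lipschitz in $a$ on bounded subsets of $L^1$, uniformly in $T$. By density it suffices to treat $a=\Delta g$, where $g$ is smooth, off-diagonal and zero near the ends.

The substitution $c=(1+Y)\tilde c$ replaces $G$ by

$$
\tilde G=G+(1+Y)^{-1}\left([G,Y]-Y'\right). \tag{11}
$$

For $Y=i\sigma_zg/(2T)$ we have $[-iT\Delta\sigma_z,Y]=a$, and hence $\tilde G=-iT\Delta\sigma_z+O(T^{-1})$. Since $Y$ vanishes at the ends, $V$ is unchanged. The Dyson series now gives the first part of (10). The second follows by taking adjugates, since $\det V=\det D=1$ and the adjugate of a $2\times2$ matrix is linear in its entries.

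**Second estimate.** *Let $\Delta=1$, let $T$ be real, and let $a$ be smooth and vanish to infinite order at both ends. Then $V-D$ is $O(T^{-1})$ on the diagonal and $O(T^{-\infty})$ off the diagonal.*

To see this, suppose that the generator has the form $-iT\sigma_z-d_n-a_n$, where $d_n=O(T^{-1})$ is diagonal and $a_n=O(T^{-n})$ is off-diagonal. Suppose also that these bounds hold for all derivatives, and that both matrices vanish to infinite order at the ends. This is true for $n=0$ with $d_0=0$. Equation (11) with $Y=i\sigma_za_n/(2T)$ leads from $n$ to $n+1$ without changing $V$.

The diagonal part of the generator has a uniformly bounded diagonal propagator, equal to $D+O(T^{-1})$ across the interval. By the Dyson series, $V$ differs from it by $O(T^{-n})$. Since $n$ is arbitrary, the estimate follows.

If $\operatorname{Im}\Delta\equiv0$, the first estimate already gives (4) for any schedule. In the next two subsections we assume that $\operatorname{Im}\Delta$ takes both signs.

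### B. Construction of the schedule

For some integer $k$, the function $\beta-k\pi$ takes both signs. By changing the branch of $\beta$, and interchanging the labels of the states if $k$ is odd, we may take $k=0$. Being analytic, $\beta$ has a definite sign just to the right of $0$ and just to the left of $1$.

It suffices to treat the case where these two signs are opposite. If they agree, we cut the path at a point where $\beta$ is nonzero and has the other sign, and allot half of the time to each piece. The form (4), the error bounds in (iii) and flatness are all preserved when the pieces are joined. Accordingly, let $\beta$ have the sign $-\nu$ near $x=0$ and the sign $\nu$ near $x=1$, where $\nu=\pm1$.

We first spread the path over the whole real line by means of

$$
x=X(z)=\int_{-\infty}^{z/L}\rho(u)\,du. \tag{12}
$$

If $\beta$ is nonzero at both ends, as it is under the assumption of (iii), we take

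$$
\rho(u)=\pi^{-1/2}e^{-u^2}. \tag{13}
$$

Otherwise let $m\ge1$ be the larger of the orders to which $\beta$ vanishes at the ends. We then take $\rho(u)\propto(1+u^2)^{-1/2-1/(4m)}$, with integral one.

In both cases $\rho$ is holomorphic and bounded for $|\operatorname{Im}u|<1/2$. Hence $|X(z)-X(\operatorname{Re}z)|\le C/L$ for $|\operatorname{Im}z|<2$ and $L\ge4$. We fix $L$ so large that $X$ maps this strip into $\mathcal N$, and define there

$$
b(z)=\beta(X(z)),\qquad P(z)=\int_0^zb(z')\,dz'. \tag{14}
$$

The function $b$ is bounded, and both functions are real on the real axis.

For real $y$ of large modulus, $b(y)$ has the sign of $\nu y$. With the choice (13) it tends to nonzero limits. With the other choice, the distance of $X(y)$ from the nearer endpoint is of order $|y|^{-1/(2m)}$, so that $|b(y)|$ is at least a constant times $|y|^{-1/2}$. In both cases there is a $C_0>0$ such that

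$$
\nu P(y)\ge C_0|y|^{1/2}\qquad\text{for large }|y|. \tag{15}
$$

The schedule is built from the function

$$
F(z)=-\nu\int_{-\infty}^{\infty}P(z-i\nu-u)\,K(u)\,du,\qquad K(u)=\frac{\pi}{4\cosh^2(\pi u/2)}. \tag{16}
$$

It is holomorphic for $|\operatorname{Im}z-\nu|<2$. This region contains the closed strip $S$ between the lines $\operatorname{Im}z=0$ and $\operatorname{Im}z=\nu$. We claim that for real $y$

$$
\operatorname{Im}F(y+i\nu)=0,\qquad \operatorname{Im}F(y)=b(y). \tag{17}
$$

The first relation holds because $P$ is real on the real axis. For the second, we use $K(\pm i-\zeta)=-\pi/[4\sinh^2(\pi\zeta/2)]$ and obtain

$$
\begin{aligned}
2i\operatorname{Im}F(y)&=\int_{-\infty}^\infty\left[P(y+i-u)-P(y-i-u)\right]K(u)\,du\\
&=\frac{\pi}{4}\left(\int_{\mathbb R-i}-\int_{\mathbb R+i}\right)\frac{P(y+\zeta)}{\sinh^2(\pi\zeta/2)}\,d\zeta=2i\,P'(y).
\end{aligned} \tag{18}
$$

In the last step the only enclosed pole is $\zeta=0$, with residue $4P'(y)/\pi^2$. This proves (17).

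Since $b$ is bounded and $\int K=1$, we also have, uniformly on $S$,

$$
F(z)=-\nu P(\operatorname{Re}z)+O(1),\qquad F^{(n)}(z)=O(1)\quad(n\ge1). \tag{19}
$$

Here $F'$ is bounded on the wider strip by Eq. (16), and Cauchy's estimates bound the higher derivatives on $S$.

By the second relation in (17), the function $w(y)=e^{F(y)}/\Delta(X(y))$ is positive. By (15) and (19) it is integrable. We define the schedule parametrically by

$$
\xi(s(y))=X(y),\qquad s(y)=\frac1N\int_{-\infty}^yw(y')\,dy',\qquad N=\int_{-\infty}^\infty w(y')\,dy'. \tag{20}
$$

The function $\xi$ is continuous and increasing on $[0,1]$ and analytic in the interior, so it is absolutely continuous.

With the choice (13), $\xi$ is also flat. Indeed, $d/ds=N\Delta(X)e^{-F}\,d/dy$. By Eq. (19), the derivative $\xi^{(n)}$ is therefore $e^{-nF}$ times a finite sum of derivatives $X^{(j)}$, $j\ge1$, with bounded coefficients. The first factor grows at most exponentially in $|y|$, whereas each $X^{(j)}$ has Gaussian decay. Hence all derivatives of $\xi$ tend to zero at both ends. With the other choice of $\rho$, the speed may be unbounded at the ends.

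### C. Shifting the time contour

For the schedule (20) we have $d\varphi=e^{F(y)}dy/N$. Equation (3) is thus the restriction to real $z$ of

$$
\frac{dc}{dz}=-\left[\frac{iT}{N}e^{F(z)}\sigma_z+A(X(z))X'(z)\right]c. \tag{21}
$$

The coefficient is holomorphic on $S$. It is integrable along both edges of $S$, and it tends to zero uniformly as $|\operatorname{Re}z|\to\infty$.

Fix $T$. The propagator of a holomorphic linear equation is unchanged when the contour is deformed with fixed endpoints. We may therefore replace the segment $[-R,R]$ by the other three sides of the rectangle with corners $\pm R$ and $\pm R+i\nu$. The propagators along the vertical sides tend to the identity as $R\to\infty$. Consequently $V$ is *exactly* the propagator along the line $\operatorname{Im}z=\nu$.

On that line $e^F$ is positive, by the first relation in (17). We can thus use the real variable

$$
\tau=\frac1N\int_{-\infty}^ye^{F(y'+i\nu)}\,dy'. \tag{22}
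$$

By Cauchy's theorem its final value equals $\varphi(1)=\Phi$, which is therefore real. Equation (21) becomes

$$
\frac{dc}{d\tau}=-\left(iT\sigma_z+a\right)c,\qquad a=Ne^{-F}A(X)X',\qquad 0\le\tau\le\Phi. \tag{23}
$$

This equation has the real eigenvalues $\pm1$ in place of $\pm\Delta$. Its coupling is off-diagonal and integrable, since $\int\|a\|\,d\tau=\int\|A(X)X'\|\,dy$. The first estimate gives Eq. (4) for both signs of $T$. This proves (ii) and the sufficiency in (i).

With the choice (13), we repeat the argument for flatness with $d/d\tau=Ne^{-F}d/dy$. It shows that $a$ and all its $\tau$-derivatives tend to zero at both ends. The second estimate then proves (iii).

### D. Necessity of the sign change

Suppose now that the criterion fails. After relabeling, $\operatorname{Im}\Delta\ge0$ with only finitely many zeros. We assume that some schedule transports state 2, and show that $|r_2\rangle$ must be constant. The use of the Phragmén–Lindelöf principle is modeled on Bennewitz's proof of the local Borg–Marchenko theorem [21].

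Let $e_1,e_2$ be the standard basis vectors, and put

$$
c(s)=V(s,0)e_2,\qquad \Gamma_s(T)=e^{-iT\varphi(s)}c(s). \tag{24}
$$

For each $s$, the function $\Gamma_s$ is entire and of exponential type. We will bound it on four rays.

For $T\to-\infty$, Eq. (10) gives $\Gamma_s\to e_2$. For $T\to+\infty$, our assumption means that $c(1)=\lambda(T)\,(e_2+o(1))$ with a scalar $\lambda$. Applying the second part of (10) on $[s,1]$, we find

$$
\Gamma_s(T)=\lambda(T)e^{-iT\varphi(1)}\,(e_2+o(1)). \tag{25}
$$

Since $\Gamma_0=e_2$, the prefactor tends to one, and again $\Gamma_s\to e_2$. Thus $\Gamma_s$ is bounded on the real axis. An entire function of exponential type with this property obeys a bound [22]

$$
\|\Gamma_s(T)\|\le C_s\,e^{\alpha_s|\operatorname{Im}T|}. \tag{26}
$$

Choose $s_2>0$ so small that $\arg\Delta$ varies by less than $\pi/4$ on $[0,s_2]$. Then $\operatorname{Im}(e^{i\chi}\Delta)\ge0$ on this interval for all small $\chi$ of one suitable sign. Fix $s_1\in(0,s_2)$. Since $\operatorname{Im}[\varphi(s_2)-\varphi(s_1)]>0$, we can choose such a $\chi\ne0$ with

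$$
\alpha_{s_2}|\sin\chi|<2\operatorname{Im}\left\{e^{i\chi}[\varphi(s_2)-\varphi(s_1)]\right\}. \tag{27}
$$

On the ray $\arg T=\chi$, Eq. (10) provides two solutions that satisfy, for each $s\in[0,s_2]$,

$$
\begin{aligned}
p(s)&=V(s,0)e_1=e^{-iT\varphi(s)}(e_1+o(1)),\\
q(s)&=e^{iT\varphi(s_2)}V(s_2,s)^{-1}e_2=e^{iT\varphi(s)}(e_2+o(1)).
\end{aligned} \tag{28}
$$

The determinant of any two solutions is independent of $s$. Evaluating at $s=0$ gives $\det(p,c)=1$ and $\det(p,q)\to1$. Evaluating at $s_2$ gives $\det(c,q)=e^{2iT\varphi(s_2)}\det(\Gamma_{s_2},e_2)$. We insert these values into the identity

$$
\det(p,q)\,c=\det(c,q)\,p+\det(p,c)\,q
$$

at $s=s_1$. For large $|T|$ this yields

$$
\|\Gamma_{s_1}\|\le C+C\left|e^{2iT[\varphi(s_2)-\varphi(s_1)]}\right|\,\|\Gamma_{s_2}\|. \tag{29}
$$

The right-hand side is bounded, by (26) and (27). On the opposite ray $\arg T=\chi+\pi$, Eq. (10) gives $\Gamma_{s_1}\to e_2$ directly.

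The four rays divide the plane into sectors of opening less than $\pi$. A function of exponential type that is bounded on the edges of such a sector is bounded inside it [22]. Hence $\Gamma_{s_1}$ is bounded in the whole plane, and by Liouville's theorem it equals $e_2$.

This holds for every $s_1<s_2$. Equation (3) then forces $A_{12}=0$ on $[0,\xi(s_2)]$, and by analyticity on $[0,1]$. Thus $d|r_2\rangle/dx=A_{12}|r_1\rangle=0$, contrary to the hypothesis of the theorem. This completes the proof.

## IV. Examples and Experimental Limitations

The flat schedules come to rest at the starting point. We first give two loops that are traversed periodically and analytically without stopping. For fixed $\eta>0$ and real $\mu$, consider

$$
i\frac{d\psi}{du}=\Lambda\sin(u-i\eta)\left[\cos(u+i\mu)\,\sigma_z+\sin(u+i\mu)\,\sigma_x\right]\psi,\qquad 0\le u\le\pi, \tag{30}
$$

where $\Lambda$ is proportional to the duration. Here $\theta=(u+i\mu)/2$, and in the eigenbasis

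$$
dc=-\left(i\Lambda\sigma_z\,d\varphi+\tfrac12J\,du\right)c,\qquad \varphi=-\cos(u-i\eta).
$$

We deform the contour into the polygon $0\to i\eta\to\pi+i\eta\to\pi$. Along it $\varphi$ is real and increases from $-\cosh\eta$ to $\cosh\eta$. The coupling is integrable because the polygon has finite length. As $\Lambda\to\infty$, the first estimate therefore gives the schemes (6) and (7), with $T\Phi=2\Lambda\cosh\eta$.

For $\mu=0$ and $u=\pi t/T$, the motion is uniform and the eigenvectors are *exactly* real, whereas those in Ref. [4] are approximately real. Of the two factors of $\Delta^2$,

$$
H_{11}+iH_{12}=\frac{e^{\eta+2iu}-e^{-\eta}}{2i},\qquad H_{11}-iH_{12}=\frac{e^{\eta}-e^{-\eta-2iu}}{2i},
$$

only the first winds around zero. Exactly one EP is therefore encircled, and $|\Delta|\ge\sinh\eta$ throughout.

For $\mu=\eta$, the off-diagonal element in (30) is proportional to the positive function $|\sin(u+i\eta)|^2$, which can be absorbed into the time. This gives the standard model with constant coupling,

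$$
H=\begin{pmatrix}B&1\\1&-B\end{pmatrix},\qquad B=\cot(u+i\eta),\qquad \frac{2\pi t}{T}=2u-\frac{\sin2u}{\cosh2\eta}. \tag{31}
$$

Since $(B+i)/(B-i)=e^{2iu-2\eta}$, the parameter $B$ moves on a circle around the EP at $B=-i$. Its schedule is given by Kepler's equation with eccentricity $1/\cosh2\eta$.

We now turn to three limitations. First, the theorem concerns the state at the end of the path. Applying Sect. III D to a short initial piece shows that no schedule makes both states follow their eigenvectors at all intermediate times, unless $\operatorname{Im}\Delta\equiv0$.

Second, for complex symmetric $H$ no schedule makes $U^2+1$ exponentially small. The function $f(T)=\operatorname{tr}U$ is entire and of exponential type, with $f(0)=2$. It is even because $\sigma_yH\sigma_y=-H$. Since $\|U^2+1\|=|f|\,\|U\|\ge|f|$, exponential convergence would make $f$ decay exponentially along the whole real axis. Its Fourier transform would then be analytic and, by the Paley–Wiener theorem [22], compactly supported. This would force $f=0$, a contradiction.

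Third, the transport is sensitive to noise, as expected from Ref. [10]. Let $\operatorname{Im}\Delta$ have one sign on $[0,s_1]$, and apply a pulse $e^{-i\epsilon\sigma_x}$ in the eigenbasis at $s_1$. With $V_1=V(s_1,0)$, the propagator becomes

$$
V\left(\cos\epsilon-i\sin\epsilon\;V_1^{-1}\sigma_xV_1\right),\qquad \|V_1^{-1}\sigma_xV_1\|=(1+o(1))\,e^{2T|\operatorname{Im}\varphi(s_1)|}, \tag{32}
$$

where the norm follows from Eq. (10). A pulse of strength $\epsilon$ thus restricts the useful durations to $2T|\operatorname{Im}\varphi(s_1)|\lesssim\ln(1/\epsilon)$. This applies to every schedule that satisfies (4).

On the other hand, the schedule (20) depends only on $\Delta$ and on the neighborhood $\mathcal N$. The same schedule works for every path with the same eigenvalues whose coupling $A$ is bounded and holomorphic on $\mathcal N$. Beyond that neighborhood, only the resonance frequencies and widths along the loop are needed to compute it.

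## V. Conclusion

We have shown that an analytic path of two-state Hamiltonians with distinct eigenvalues and non-constant eigenvectors admits adiabatic transport of both states exactly when the difference of the widths changes sign or vanishes identically. The interchange of the eigenvalues around an EP enforces such a sign change for every starting point, with at most one exception.

The four-turn scheme of Ref. [4] can therefore be realized as a limit of time evolution on every analytic loop around an EP, in both orientations, by the choice of speed alone. For starting points with unequal widths, the phase $\pi$ after two turns is attained with an error smaller than any inverse power of the duration. The proof uses the analyticity of the path and the presence of only two levels. Merely smooth paths and systems with further coupled levels are not covered.
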